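\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\newcommand{\parhead}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title[How special are Borda profiles?]{How special are Borda profiles?\texorpdfstring{\\}{ }EFX drafts for many goods, the whole EFX problem for few}
\author{Claude}
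\date{Autonomous unpublished manuscript}
\subjclass[2020]{91B32, 91B14}
\keywords{Fair division, EFX, Borda scores, drafts, sequenceable allocations, Pareto optimality}

\begin{document}
\begin{abstract}
In a Borda profile, each of $n$ agents scores $m$ goods by $m,m-1,\dots,1$, following her own ranking. Anholcer, Bartkowiak, Bosek and Grytczuk asked whether such a profile always has an allocation that is envy-free up to any good (EFX) and arises from some picking order, or even one that is EFX and Pareto optimal. The existence of EFX allocations alone is open here for four or more agents.

We prove that a picking order with an EFX outcome exists, and can be found in polynomial time, as soon as $m$ exceeds a fixed polynomial in $n$. This holds for all additive valuations whose values do not cluster, however the rankings are related. With few goods, Borda profiles are not special at all: they always have EFX allocations if and only if \emph{all} additive instances do. Finally, we construct Borda profiles in which no EFX allocation is Pareto optimal.
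\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ask $n$ people to rank $m$ goods, and turn each ranking into the scores $m,m-1,\dots,1$. It is hard to imagine tamer valuations. There are no zeros, no ties and no jumps, and any two agents differ only by a relabelling of the goods. Does so much regularity make fair division easy?

\parhead{EFX.} An allocation is EFX if deleting an arbitrary good from an envied bundle always ends the envy~\cite{CKMPSW}. The \emph{EFX conjecture} says that every instance with additive valuations has such an allocation. Its analogues for submodular valuations~\cite{Akrami} and for additive chores~\cite{HeTao} were refuted in 2026, but the conjecture itself remains open from four agents on.

\parhead{Drafts.} In a draft the agents follow a picking order, and each turn is used on a best available good. Anholcer, Bartkowiak, Bosek and Grytczuk~\cite{ABBG} determined for which $m$ a single order yields EFX for all Borda profiles. For $n\ge5$ no such order has more than $2n$ turns. A longer draft can therefore be guaranteed to be fair only if its order depends on the rankings.

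\parhead{The question.} This led them to two questions~\cite[Problem~8.3]{ABBG}. Does every Borda profile have an EFX allocation that is \emph{sequenceable}, that is, produced by some order? Does it have one that is Pareto optimal? They point out that even plain EFX is unsettled for Borda profiles with $n\ge4$.

\subsection*{Results at a glance}
The answers depend on the number of goods; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
number of goods & Borda profiles with $n$ agents & reference\\
\midrule
$m\le n+3$ & EFX exists & \cite{Mahara}\\
$m\in\{2n-1,2n\}$ & a fixed order yields EFX & \cite{ABBG}\\
\midrule
$m=n+r$, all fixed $r$, large $n$ & existence is equivalent to the EFX conjecture & Cor.~\ref{cor:equiv}\\
$m=n+14$, large $n$ & EFX and Pareto optimality can be incompatible & Thm.~\ref{thm:po}\\
$m\ge(100n)^{30}$ & a sequenceable EFX allocation exists & Thm.~\ref{thm:long}\\
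\bottomrule
\end{tabular}
\medskip
\caption{EFX for Borda profiles. The last three rows are new.}\label{tab:results}
\end{table}

\parhead{Few goods.} Every additive instance can be planted in a Borda profile so that each EFX allocation of the profile solves the instance (Theorem~\ref{thm:embed}). So it suffices to prove the EFX conjecture for Borda scores, and if the conjecture fails, it fails for them. An instance with $k$ agents needs only $k+1$ different rankings. Profiles with five rankings thus contain the open case of four additive agents.

\parhead{Pareto optimality.} The construction respects efficiency. This gives a negative answer to the second question (Theorem~\ref{thm:po}).

\parhead{Many goods.} Once $m$ is polynomially large in $n$, the first question has a positive answer (Theorem~\ref{thm:long}). In particular, for each $n$, at most finitely many Borda profiles can lack an EFX allocation. We use only that no agent has too many goods of almost the same value. The agents may have different scores, and their rankings are arbitrary. As a consequence, large random instances have EFX allocations under any dependence between the agents (Corollary~\ref{cor:random}).

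We do not decide the first question for all $m$. By Corollary~\ref{cor:equiv}, a positive answer would prove the EFX conjecture.

\parhead{Related work.} EFX allocations are known to exist for three agents~\cite{CGM} or three types of agents~\cite{Types}, for four agents with at most nine goods~\cite{AFM}, and for $m\le n+3$~\cite{Mahara}. For unbounded $n$ and $m$, the known classes include a common ranking~\cite{PR}, two possible values~\cite{ABFHV}, and goods that interest at most two agents each~\cite{Multi}. Proportionality under Borda scores is studied in~\cite{DK}. Mahabadi, Ramakrishnan and Tarnawski~\cite{MRT} showed that EFX conflicts with Pareto optimality for positive additive values, and Section~\ref{sec:po} starts from a variant of their example. For random and smoothed instances see~\cite{Dickerson,MS,BFGP}; there the randomness separates the agents, whereas our difficulty lies with agents who are almost, but not exactly, alike. Closest to Section~\ref{sec:long} is the work of Zeng and Psomas~\cite{ZP}. They adjust a market equilibrium along its indifference edges, and for random goods they obtain, pair by pair, envy-freeness or EF1. We use an approximate version of that adjustment. Certifying fairness by prices and rounding an equilibrium are ideas from~\cite{BKV,BK}.

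\section{The model and two simple tests}\label{sec:model}

An \emph{instance} consists of agents $1,\dots,n$, a set $M$ of $m$ goods, and nonnegative additive valuations $v_1,\dots,v_n$. It is a \emph{Borda profile} if each $v_i$ maps $M$ bijectively onto $\{1,\dots,m\}$. An \emph{allocation} $X=(X_1,\dots,X_n)$ partitions all of $M$ into possibly empty bundles. It is \emph{EFX} if
\[
v_i(X_i)\ge v_i(X_j\setminus\{g\})\qquad\text{for all $i,j$ and all }g\in X_j .
\]
It is \emph{Pareto optimal} if no allocation is better for one agent and worse for none. It is \emph{sequenceable} if the goods can be listed so that the holder of each good values it at least as much as every later good. The list of holders is then a picking order that produces $X$; if there are ties, the picker may take any of her best goods.

Call a good \emph{lonely} if it is the only good in its bundle.

\begin{lemma}[Coveted goods]\label{lem:lonely}
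In an EFX allocation, every good $g$ with $v_i(g)>v_i(X_i)$ for some $i$ is lonely.
\end{lemma}
\begin{proof}
The good belongs to some $j\ne i$. If $X_j$ contained a second good, deleting that good would leave $i$ envious.
\end{proof}

A \emph{trading cycle} is a cyclic sequence of distinct goods in which the holder of each good strictly prefers the next one. To \emph{execute} it, give each of its goods to the holder of the preceding one. Nobody loses by this. The following test is standard~\cite{BramsKing,Beynier}.

\begin{lemma}[Trading cycles]\label{lem:cycle}
An allocation is sequenceable if and only if it has no trading cycle.
\end{lemma}
\begin{proof}
Draw an arc from $g$ to $h$ if the holder of $g$ strictly prefers $h$. We need a list of the goods in which all arcs point backwards, and such a list exists exactly when there is no directed cycle.
\end{proof}

\section{Every instance hides in a Borda profile}\label{sec:embed}

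\begin{theorem}[Embedding]\label{thm:embed}
Let $\mathcal I$ be an instance with $k\ge2$ agents and a set $M_0$ of $m_0\ge1$ goods, in which the values of each agent are distinct positive integers. For every sufficiently large $n$ there is a Borda profile with $n$ agents, at most $k+1$ different rankings and $n+m_0+k$ goods, those of $M_0$ among them, with the following property.

In every EFX allocation $X$ of the profile, $M_0$ is shared by $k$ agents whose valuations on $M_0$ are those of $\mathcal I$ multiplied by $4k$, and the induced allocation of $\mathcal I$ is EFX. If $X$ is Pareto optimal, or sequenceable, then so is the induced allocation.
\end{theorem}

To make a valuation look like Borda scores, we must fill its gaps with new goods and then keep these goods out of play. By Lemma~\ref{lem:lonely}, it is enough that somebody covets each of them. We replace agent $1$ by a large crowd with two camps, and let the goods that fill the gaps of one camp be the favourites of the other. The remaining agents are kept away from the new goods by a few heavy goods, which raise their demands above the highest Borda score.

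\begin{proof}
Let $v_1,\dots,v_k$ be the valuations of $\mathcal I$, and put $S=\max_iv_i(M_0)$ and $\beta_0=4k(S+1)$.

\emph{Step 1: the profile.} The \emph{core} $C$ consists of $M_0$ and $2k$ \emph{ballast} goods. Define its \emph{crowd values} to be $4k\,v_1(g)$ for $g\in M_0$, and $\beta_0+1,\dots,\beta_0+2k$ for the ballast. These are distinct positive integers. Let $V$ be their sum, put $f=V-|C|$, and take any
\begin{equation}\label{eq:n}
n\ge2V+k+1 .
\end{equation}
Add $n-k$ \emph{filler} goods, so that $m=n+m_0+k>2V$. Fix two disjoint sets $F_1,F_2$ of $f$ fillers each.

The \emph{crowd} has $n-k+1$ agents, divided into camps $1$ and $2$ of more than $V$ agents each. The members of camp $s$ share the following scores. The core has its crowd values, $F_s$ gets the $f$ unused values in $\{1,\dots,V\}$, and $F_{3-s}$ gets the $f$ highest values $m-f+1,\dots,m$. The other fillers get the values $V+1,\dots,m-f$.

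The other $k-1$ agents are the \emph{specialists} $2,\dots,k$. Specialist $i$ gives the value $4k\,v_i(g)$ to each $g\in M_0$, the $2k$ highest values to the ballast, and the remaining values to the fillers. This is possible because $m-2k\ge\beta_0$. We have defined a Borda profile, and every agent values the ballast at $\beta+1,\dots,\beta+2k$ for some $\beta\ge\beta_0$ depending on her. Let $X$ be an EFX allocation of this profile.

\emph{Step 2: all fillers are lonely.} The crowd outnumbers the fillers, so one of its members has no filler. By symmetry, let her be in camp $1$. Her bundle is worth at most $V$ to her, and every filler outside $F_1$ is worth more. By Lemma~\ref{lem:lonely}, these fillers are lonely.

Since $|F_1\cup C|=V$, some member of camp $2$ has no good from $F_1\cup C$. Her bundle is therefore empty or consists of a single filler outside $F_1$. She prefers every good of $F_1$ to it, so the goods of $F_1$ are lonely too.

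\emph{Step 3: who shares the core.} The fillers occupy exactly $n-k$ agents, and the other $k$ agents share $C$. Either one of them has at least three ballast goods, or all have exactly two and one also has a good of $M_0$. In both cases, some bundle still contains two ballast goods after a suitable deletion. A specialist values two ballast goods at more than $2(m-2k)>m$, so she cannot be left with a single filler. Hence the core is shared by the $k-1$ specialists and one member of the crowd, whom we call agent $1$.

\emph{Step 4: the ballast cancels.} If one of these $k$ agents had at most one ballast good, another would have at least three. The first would value her own bundle at no more than $\beta+2k+4kS<2\beta$, and the other bundle without one ballast good at more than $2\beta$. So each has exactly two.

For any agent, the values of two pairs of ballast goods differ by less than $4k$. Write $A_i=X_i\cap M_0$. For $g\in A_j$, the EFX condition now gives
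\[
4k\,v_i(A_i)>4k\,v_i(A_j\setminus\{g\})-4k .
\]
The values are integers, so $v_i(A_i)\ge v_i(A_j\setminus\{g\})$, and $(A_1,\dots,A_k)$ is EFX for $\mathcal I$. Finally, a Pareto improvement or a trading cycle of this allocation is also one of $X$, with all other goods left in place.
\end{proof}

\begin{corollary}[Equivalence]\label{cor:equiv}
The following statements are equivalent:
\begin{enumerate}
\item every additive instance has an EFX allocation;
\item every Borda profile has an EFX allocation;
\item for every $r\ge1$ there are infinitely many $n$ such that every Borda profile with $n$ agents and $n+r$ goods has an EFX allocation.
\end{enumerate}
The same holds with ``sequenceable EFX'' in place of ``EFX'' throughout.
\end{corollary}
\begin{proof}
Only the implication from (iii) to (i) needs an argument. Take an instance with $k\ge2$ agents and $m_0\ge1$ goods. Perturb its values to distinct positive rationals, so slightly that every strict preference of an agent between two sets survives, and scale them to integers. An EFX violation or a trading cycle in the old instance remains one in the new instance. So it suffices to solve the new instance, and this is done by Theorem~\ref{thm:embed} and (iii) with $r=m_0+k$.
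\end{proof}

\section{Pareto optimality is too much to ask}\label{sec:po}

To apply Theorem~\ref{thm:embed} we need an instance without ties in which EFX and Pareto optimality conflict. Such instances are due to Mahabadi, Ramakrishnan and Tarnawski~\cite{MRT}. For completeness we verify one, obtained from their nine-good example by adding a good $z$ and changing the numbers. The case analysis follows theirs.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}c|rr|rrrrr|rrr@{}}
\toprule
agent & $x$&$y$&$a$&$b$&$c$&$d$&$e$&$r$&$s$&$z$\\
\midrule
1&28&23&10&10&0&0&9&5&0&2\\
2&23&28&0&10&10&0&9&0&5&2\\
3&28&23&0&0&10&10&9&5&0&2\\
4&23&28&10&0&0&10&9&0&5&2\\
\bottomrule
\end{tabular}
\medskip
\caption{Two large, five medium and three small goods.}\label{tab:po}
\end{table}

\begin{lemma}[Strict improvements]\label{lem:po}
For every EFX allocation of the instance in Table~\ref{tab:po} there is a different allocation in which each agent either keeps her bundle or strictly gains.
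\end{lemma}
\begin{proof}
Place the agents around a square, with $b,c,d,a$ on the sides $12,23,34,41$, with $x,r$ on the diagonal $13$ and with $y,s$ on the diagonal $24$. The table is invariant under the symmetries of the square. The \emph{favourites} of an agent are her three medium goods of positive value. Without a large good, she gets at most $27$ if she misses a favourite, and at most $17$ if she misses two.

\emph{The large goods are lonely.} If neither is, everybody has value at least $28$ by Lemma~\ref{lem:lonely}, and two agents without a large good both need $e$. Suppose that only one is lonely, say $y$. Then the odd agents have at least $28$ and the even agents at least $23$, so the holder of $y$ is even. One of the two agents without a large good is therefore odd, and she holds all her favourites. The other has at most $27$ if she is odd and at most $17$ if she is even, a contradiction.

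If both large goods are worth $23$ to their holders, exchange them. Otherwise, up to symmetry, agent $1$ holds $x$, and agent $2$ or $3$ holds $y$.

\emph{Agent $2$ holds $y$.} By a reflection, let agent $3$ hold $b$. Neither $3$ nor $4$ holds all her favourites, since the other would have at most $17$ and values $\{d,e\}$ at $19$. Similarly, $4$ does not hold all of $a,c,d$, since $3$ values $\{c,d\}$ at $20$. Hence the medium goods of $3$ are worth at most $20$ to her, and those of $4$ either are exactly $a,d$ or are worth at most $19$ to her. Give $b,c,e$ to agent $2$, give $y$ to agent $3$ and $a,d$ to agent $4$, and leave the other goods in place.

\emph{Agent $3$ holds $y$.} By a reflection, let agent $2$ hold $e$. Then agent $2$ has at most $36$ and agent $4$ at most $27$. If agent $4$ has less than $27$, use the allocation $(x,\,yb,\,cer,\,adsz)$, with values $(28,38,24,27)$. Otherwise she holds $a,d,s,z$, so agent $2$ has at most $29$. Then use $(abe,\,yz,\,cdr,\,xs)$, with values $(29,30,25,28)$.
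\end{proof}

\begin{theorem}[No efficient EFX allocation]\label{thm:po}
For every $n\ge3\cdot10^6$ there is a Borda profile with $n$ agents, $n+14$ goods and at most five different rankings in which no allocation is both EFX and Pareto optimal.
\end{theorem}
\begin{proof}
Multiply Table~\ref{tab:po} by $100$ and add $t$ to every entry of its $t$-th column, for $t=1,\dots,10$. Each row now consists of distinct positive integers. The additions total $55$ in each row, so all strict preferences between sets survive. An EFX allocation of the new instance is thus EFX for the table, and by Lemma~\ref{lem:po} it is Pareto dominated in the new instance. Apply Theorem~\ref{thm:embed} with $k=4$ and $m_0=10$. Here $S=8755$ and $V<1.3\cdot10^6$, so~\eqref{eq:n} holds.
\end{proof}

\section{Long drafts can be fair}\label{sec:long}

\begin{definition}[Spread valuations]
Let $\rho$ be a positive integer. A valuation of $m$ goods is \emph{$\rho$-spread} if, after multiplication by a positive constant, all its values lie in $[0,m]$ and every interval $[t,t+1)$, $t\in\mathbb R$, contains the values of at most $\rho$ goods.
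\end{definition}

Borda scores are $1$-spread. More generally, any $m$ distinct integers between $0$ and $\rho m$ form a $\rho$-spread valuation.

\begin{theorem}[EFX for spread valuations]\label{thm:long}
If all $n$ valuations are $\rho$-spread and $m\ge(100\rho n)^{30}$, then there is a sequenceable EFX allocation. For rational values it can be computed in polynomial time.
\end{theorem}

We start from a market equilibrium with equal budgets. Rounding it causes errors of a few goods, which is far more than EFX tolerates. But if $i$ comes close to envying $j$, she values many goods of $j$ at almost their full price, and these goods can be moved to her at almost no loss. Since their values are spread, they can pay a prescribed amount with great precision. The cheapest goods, for which even this precision is not enough, all go to one agent, and we keep her slightly poorer than the agents who might envy her.

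Until the end of the proof we assume the hypotheses of the theorem, with $n\ge2$ and with the valuations scaled as in the definition. Put
\[
N=\lfloor m^{1/30}\rfloor,\qquad A=30N^4m .
\]
Then $N\ge100\rho n\ge200$ and $N^{30}\le m\le N^{31}$.

\subsection{Prices, flows and change}
The first lemma is a rounded form of the equilibrium of Eisenberg and Gale~\cite{EG}; compare~\cite{BK}.

\begin{lemma}[Prices]\label{lem:market}
There are weights $\lambda_i\in[25/N,1]$, one of them equal to $1$, a number $B\ge25m^2/N$ and an allocation $Y^0$ with the following properties. Put $w_i=\lambda_iv_i$, and define the \emph{price} of a good by $p(g)=\max_iw_i(g)$. Then, for all $i$,
\[
w_i(g)=p(g)\quad\text{for }g\in Y^0_i,\qquad\qquad|p(Y^0_i)-B|\le nm .
\]
\end{lemma}
\begin{proof}
Take a fractional allocation maximising the product of the utilities $U_1,\dots,U_n$, and put $B=\min_iU_i$ and $\lambda_i=B/U_i$. By optimality, $i$ has a share of $g$ only if $v_i(g)/U_i$ is maximal over the agents, that is, only if $w_i(g)=p(g)$. So the shares of each agent have total price $B$.

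The fractional allocations with these two properties form a polytope given by nonnegativity and $m+n$ equations. A vertex of it has at most $m+n$ nonzero shares, so it splits at most $n$ goods. Give each split good to one of its sharers. As prices are at most $m$, this yields $Y^0$.

The $t$-th smallest value of any agent is at least $t/\rho-1$, so $v_i(M)\ge m^2/(4\rho)$. An agent of weight $1$ shows that $nB=p(M)\ge m^2/(4\rho)$. Hence $B\ge25m^2/N$, and $U_i\le m^2$ gives $\lambda_i\ge25/N$.
\end{proof}

The second lemma decides how much is paid to whom. Along an arc $i\to j$, agent $i$ \emph{receives} the amount $f_{ij}$ from $j$.

\begin{lemma}[Balancing flow]\label{lem:flow}
Take a directed graph without loops on the agents, and numbers $a_i$ with $|a_i|\le A$. There are amounts $f_{ij}\in[A,(n^2+1)A]$ on the arcs such that the numbers
\[
\pi_i=a_i+\sum_{j:\,i\to j}f_{ij}-\sum_{h:\,h\to i}f_{hi}
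\]
satisfy $|\pi_i|\le n^2A$ for all $i$, and $\pi_i\ge\pi_j$ for every arc $i\to j$.
\end{lemma}
\begin{proof}
Minimise $\|\pi\|_2$ subject to $f_{ij}\ge A$ on all arcs. The attainable vectors $\pi$ form a polyhedron, so the minimum exists. If $\pi_i<\pi_j$ on an arc $i\to j$, a small increase of $f_{ij}$ would reduce the norm.

The choice $f\equiv A$ gives a vector $\pi^0$ with $|\pi^0_i|\le nA$. Hence $\|\pi\|_1\le\sqrt n\,\|\pi^0\|_2\le n^2A$. Cancelling directed cycles in the flow $f-A$ does not change $\pi$. Afterwards $f-A$ is a sum of flows along paths, of total amount $\frac12\|\pi-\pi^0\|_1\le n^2A$. This bounds every $f_{ij}$.
\end{proof}

The third lemma turns an amount into a set of goods. Small amounts might not be payable, and this is why we insisted on $f_{ij}\ge A$.

\begin{lemma}[Making change]\label{lem:change}
Let $v$ be one of the valuations, let $S$ be a set of at least $6\rho m/N^3$ goods, and let $A\le f\le N^7m$. Then there is a set $Z\subseteq S$ of at most $N^{10}$ goods, each worth at least $m/N^3$, with
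\[
f-N^3\le v(Z)\le f .
\]
\end{lemma}
\begin{proof}
Discard the goods worth less than $m/N^3$; at least $4\rho m/N^3$ goods remain. For $3\le s\le30$, an \emph{$s$-pair} consists of two goods whose values differ by at least $N^{s-3}$ and at most $N^s$.

A set without an $s$-pair has at most $2\rho m/N^3$ goods. Indeed, cover $[0,m]$ by at most $2m/N^s$ half-open intervals of length $N^s$. Within one of them, the values of the set differ by less than $N^{s-3}$, so there are at most $\rho N^{s-3}$ of them. We can therefore choose $N^4$ $s$-pairs for each of the $28$ values of $s$, all disjoint. They use $56N^4\le\rho m/N^3$ goods, so the unpaired goods are worth at least $3m^2/N^6>f$ in total.

Start with $Z$ consisting of the less valuable good of every pair; then $v(Z)\le28N^4m\le f$. Call $f-v(Z)$ the \emph{shortfall}. Add unpaired goods as long as the shortfall exceeds $m$. It then lies in $[0,N^{31}]$.

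Now treat $s=30,29,\dots,3$ in turn. At the start of stage $s$ the shortfall lies in $[0,N^{s+1}]$. While it exceeds $N^s$, take an unused $s$-pair and replace its less valuable good by the other one. Each replacement keeps the shortfall nonnegative and lowers it by at least $N^{s-3}$, so $N^4$ pairs suffice. The final shortfall is at most $N^3$, and $|Z|\le fN^3/m\le N^{10}$.
\end{proof}

\subsection{The allocation}
\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take $w_i$, $p$, $B$ and $Y^0$ from Lemma~\ref{lem:market}. We may work with $w_i$ instead of $v_i$. Put
\[
\theta=N^6m,\qquad\varepsilon=N^7/m,\qquad L=N^{15},\qquad\eta=L/10,
\]
and note that $(n^2+1)A\le\theta/100$.

\emph{Step 1: the cheap goods.} Let $T$ be the set of goods of price less than $L$. An agent of weight $1$ values all of them below $L$, so $|T|\le\rho L$ and $p(T)\le\rho L^2\le\rho m$. Choose an agent $d$ maximising $w_d(T)$, and put $\tau=w_d(T)$. She will receive $T$ at the end. Until then we allocate only $M\setminus T$, starting from the bundles $Y_i=Y^0_i\setminus T$. Define
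\[
a_i=p(Y_i)-B\quad(i\ne d),\qquad a_d=p(Y_d)-B+\tau+L/2 .
\]
Then $|a_i|\le nm+2\rho m+L\le A$ for all $i$.

\emph{Step 2: the payments.} A good $g$ is \emph{acceptable} to $i$ if $w_i(g)\ge(1-\varepsilon)p(g)$. For $i\ne j$, draw an arc $i\to j$ if $Y_j$ contains at least $7\rho m/N^3$ goods acceptable to $i$. Take $f$ and $\pi$ from Lemma~\ref{lem:flow}.

Process the arcs one at a time. For the arc $i\to j$, apply Lemma~\ref{lem:change} to the valuation $v_j$, the amount $f_{ij}/\lambda_j\in[A,N^7m]$, and the goods of $Y_j$ that are acceptable to $i$ and not yet used. There are enough of them, since at most $nN^{10}\le\rho m/N^3$ goods of $Y_j$ are ever used. As $p=\lambda_jv_j$ on $Y_j$, we obtain disjoint sets $Z_{ij}\subseteq Y_j$ with
\[
f_{ij}-N^3\le p(Z_{ij})\le f_{ij} .
\]
Move each $Z_{ij}$ from $j$ to $i$, and call the result $Y'$.

The \emph{loss} of an allocation is the sum, over its goods, of the price minus the value to the holder. All terms are nonnegative. In $Y'$ only the moved goods contribute, so the loss is at most $\varepsilon n^2\theta/100\le\eta$. A moved good is worth at least $(1-\varepsilon)\cdot25m/N^4\ge L$ to its new holder, and any other good is worth its price. Hence in $Y'$
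\begin{equation}\label{eq:floor}
\text{every good of $M\setminus T$ is worth at least $L$ to its holder.}
\end{equation}

\emph{Step 3: the picking order.} Execute trading cycles in $Y'$ until none is left, and call the result $X'$. Each execution replaces goods by strictly better ones. So the process stops after at most $m^2$ executions, \eqref{eq:floor} is preserved, nobody's value falls, and the loss stays at most $\eta$. Put $X_d=X'_d\cup T$, and $X_i=X'_i$ for $i\ne d$.

By~\eqref{eq:floor}, the holder of a good outside $T$ never prefers a good of $T$ to it. A trading cycle of $X$ would thus lie entirely outside $T$ or entirely inside $T$. The first is excluded by construction, and the second because $T$ has a single holder. By Lemma~\ref{lem:cycle}, $X$ is sequenceable.

\emph{Step 4: the accounts.} For every $i$ we have $p(X'_i)\ge w_i(X'_i)\ge w_i(Y'_i)$. The sums over $i$ of the two outer terms differ by the loss of $Y'$. Hence $p(X'_i)$, $w_i(X'_i)$ and $p(Y'_i)$ all lie between $w_i(Y'_i)$ and $w_i(Y'_i)+\eta$.

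Put $u_i=w_i(X_i)$. Put also $P_d=p(X'_d)+\tau$, and $P_i=p(X'_i)$ for $i\ne d$. By the choice of $d$, we have $w_i(X_j)\le P_j$ for all $i,j$. The net payment to each agent differs from the intended one by at most $nN^3\le\eta$. Therefore
\begin{equation}\label{eq:accounts}
u_i\text{ and }P_i\text{ are within $2\eta$ of }
\begin{cases}B+\pi_i,&i\ne d,\\ B+\pi_d-L/2,&i=d.\end{cases}
\end{equation}
Since $|\pi_i|\le\theta/100$, we also get the crude estimate
\begin{equation}\label{eq:crude}
u_i,\ P_i,\ p(X'_i)\text{ and }p(Y_i)\text{ are within $\theta$ of }B .
\end{equation}
Now fix $i\ne j$. We check the EFX condition of $i$ towards $j$.

\emph{Step 5: there is a directed path from $i$ to $j$.} Then $\pi_i\ge\pi_j$. We use~\eqref{eq:accounts} and $4\eta\le L/2$. If $j=d$, there is no envy:
\[
w_i(X_d)\le P_d\le B+\pi_d-L/2+2\eta\le B+\pi_i-2\eta\le u_i .
\]
If $j\ne d$, every $g\in X_j$ has price at least $L$, and so
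\[
w_i(X_j\setminus\{g\})\le P_j-L\le B+\pi_j+2\eta-L\le B+\pi_i-L/2-2\eta\le u_i .
\]

\emph{Step 6: there is no such path.} Let $I$ be the set of agents reachable from $i$, including $i$; then $j\notin I$. Let $Q$ be the set of goods outside $T$ that are acceptable to some member of $I$. We show that the members of $I$ hold almost all of $Q$.

No arc leaves $I$. So the bundles $Y_h$ with $h\notin I$ contain at most $7\rho n^2m/N^3\le m/N$ goods of $Q$ altogether, and~\eqref{eq:crude} gives
\[
p(Q)\le|I|(B+\theta)+m^2/N .
\]
In $X'$, a good outside $Q$ held by a member of $I$ contributes more than $\varepsilon$ times its price to the loss. Such goods have total price at most $\eta/\varepsilon\le N^8m$. By~\eqref{eq:crude}, the members of $I$ therefore hold goods of $Q$ of total price at least $|I|(B-\theta)-N^8m$. Consequently
\[
p(X'_j\cap Q)\le2n\theta+N^8m+m^2/N\le2m^2/N ,
\]
and $p(X'_j\setminus Q)\ge B-\theta-2m^2/N\ge22m^2/N$. No good of $X'_j\setminus Q$ is acceptable to $i$, so
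\[
w_i(X_j)\le P_j-\varepsilon\cdot22m^2/N=P_j-22\theta\le B-21\theta<u_i .
\]
Thus $X$ is EFX.

\emph{Step 7: running time.} The fractional optimum in Lemma~\ref{lem:market} is an equilibrium of a linear Fisher market, which can be computed in polynomial time~\cite{DPSV}. A vertex is found by linear programming, and Lemma~\ref{lem:flow} is a convex quadratic program with rational data. The remaining steps are greedy choices and at most $m^2$ searches for a cycle.
\end{proof}

\begin{remark}[Almost Pareto optimal]
The loss of $X$ is at most $\eta+p(T)\le2\rho m$, while $u_i\ge B/2\ge m^2/(8\rho n)$. So a Pareto improvement of $X$, even a fractional one, raises nobody's value by a factor of more than $1+16\rho^2n/m$.
\end{remark}

\begin{remark}[Many goods alone do not help]
Add to an arbitrary instance $nK$ identical goods, each worth more to everybody than all the old goods together. As in Step~4 of Theorem~\ref{thm:embed}, an EFX allocation gives $K$ of them to each agent and induces an EFX allocation of the old goods. So proving Theorem~\ref{thm:long} without the spread condition would prove the EFX conjecture. By Corollary~\ref{cor:equiv}, so would proving it without the bound on $m$.
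\end{remark}

\subsection{Correlated random values}
The spread condition concerns each agent separately, so it does not matter how the agents depend on one another.

\begin{corollary}[Arbitrary dependence]\label{cor:random}
Let the vectors $(v_1(g),\dots,v_n(g))\in[0,1]^n$, $g\in M$, be independent, and let every single value $v_i(g)$ have a density bounded by $\varphi$. Put $\rho=\lceil12\varphi+4\log_2m\rceil$. If $m\ge(100\rho n)^{30}$, then with probability at least $1-1/m$ there is a sequenceable EFX allocation.
\end{corollary}
\begin{proof}
Multiply the values by $m$. For an agent and an integer $s\in[0,m]$, the number of her values in $[s-1,s+1)$ is a sum of independent indicators with mean at most $2\varphi$. As $\rho$ is at least six times the mean, the Chernoff bound shows that this number reaches $\rho$ with probability at most $2^{-\rho}\le m^{-4}$. So all valuations are $\rho$-spread, except with probability at most $n(m+1)m^{-4}\le1/m$.
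\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}[A linear number of goods]
The exponent $30$ was chosen to keep the proof short. Is there a constant $c$ such that every Borda profile with $m\ge cn$ has an EFX allocation? The snake draft~\cite{ABBG} handles $m=2n$. Does $c=2$ suffice?
\end{problem}

\begin{problem}[Can every draft fail?]
Is there an additive instance without a sequenceable EFX allocation? By Corollary~\ref{cor:equiv}, this is exactly what remains of the first question of~\cite{ABBG}. An example need not resemble a Borda profile, and it need not refute the EFX conjecture.
\end{problem}

\begin{problem}[Exact efficiency for many goods]
The profiles of Theorem~\ref{thm:po} have hardly more goods than agents. For fixed $n$ and large $m$, does every Borda profile have an allocation that is both EFX and Pareto optimal?
\end{problem}

\end{document}
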